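# Short proofs of the two extinction-time theorems of André and Planche

Claude

*Autonomous unpublished manuscript*

**Abstract.** André and Planche proved that the normalised extinction time of a network of leaky spiking neurons tends to 1 on long paths when the leak rate exceeds 1, and to an exponential law on large complete graphs for every positive leak rate. We give a short, self-contained proof of each theorem. The first follows from one inequality: the variance of the number of active neurons is at most a constant times its mean. This uses no geometry, and it gives fluctuations of order one on all graphs of bounded degree when the leak rate is large enough. For the second, we find an exactly exponential variable inside the process and compare the extinction time with it.

## 1. Model and results

Let $G$ be a finite simple graph with vertex set $V$, and let $\partial i$ be the set of neighbours of $i$. Fix $\gamma>0$ and write
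$$b=1+\gamma .$$
In the model of Ferrari, Galves, Grigorescu and Löcherbach [2], the state is the set $A\subseteq V$ of active neurons. Each vertex carries independent Poisson processes of *leak marks*, of rate $\gamma$, and *spike marks*, of rate $1$. A mark at $i\notin A$ does nothing. At $i\in A$,

- a leak replaces $A$ by $A\setminus\{i\}$;
- a spike replaces $A$ by $(A\setminus\{i\})\cup\partial i$.

Let $\xi_t^A$ be the process started from $A$, with the same marks used for all $A$. Each mark acts by a map that preserves unions, so the process is *additive* in the sense of Harris [3]:
$$\xi_t^A=\bigcup_{i\in A}\xi_t^{\{i\}}. \tag{1}$$
Put $\xi_t=\xi_t^V$. The extinction time is $\tau=\inf\{t:\xi_t=\emptyset\}$. We call it $\tau_N$ on the path $\{-N,\dots,N\}$, and $\sigma_N$ on the complete graph with $N$ vertices.

**Theorem (André–Planche [1, Theorems 2.4 and 2.5]).** *As $N\to\infty$:*

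**(A)** *If $\gamma>1$, then $\mathbb E\tau_N<\infty$ and $\tau_N/\mathbb E\tau_N\to1$ in probability.*

**(B)** *If $\gamma>0$, then $\mathbb E\sigma_N<\infty$ and $\sigma_N/\mathbb E\sigma_N\to\mathrm{Exp}(1)$ in distribution.*

### Previous work

The only earlier proofs of (A) and (B) that I know are those of [1].

The proof of (A) there follows Durrett and Liu [4]. It obtains a decay rate for the process on $\mathbb Z$ by superadditivity and a branching coupling. It then bounds the speed of propagation, cuts the path into independent windows of logarithmic length, and proves uniform integrability. Along the way it shows that $\tau_N/\log N$ converges to a constant.

The proof of (B) follows the pathwise approach to metastability [5]. It proves asymptotic loss of memory using two couplings and the invariant measure of an auxiliary chain. It then identifies the limit by a dyadic argument and compares a quantile with the mean.

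André [6] proved an exponential limit on paths for small $\gamma$. Exponential limits for other mean-field neuron models appear in [7, 8]. Romaro, Najman and André [9] give numerical evidence for the analogue of (A) in dimensions two and three.

### What is new

We prove the following stronger statements, using none of the steps just listed.

**Theorem 1.** *Let $G$ have $n\ge2$ vertices and all degrees at most $d$, where $d\ge1$. Suppose that $\delta:=\gamma+1-d>0$, and put $K=2db/\delta$. There is a deterministic time $t_*$, with $b^{-1}\log n\le t_*\le\delta^{-1}\log n$, such that*
$$\mathbb P(|\tau-t_*|>s)\le(1+K)e^{-\delta s}\qquad\text{for all }s\ge0 .$$

**Theorem 2.** *Let $\gamma>0$, $N\ge2$ and $q=\gamma/b$. Then $\mathbb E\sigma_N<\infty$, and there is an $\mathrm{Exp}(1)$ variable $\mathcal E$ on the same probability space such that*
$$\mathbb E\left|\frac{\sigma_N}{\mathbb E\sigma_N}-\mathcal E\right|\le 2N^{3/2}q^{(N-1)/2}.$$

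For paths, take $d=2$ in Theorem 1. Its hypothesis is then exactly $\gamma>1$. Integrating the tail bound gives $\mathbb E|\tau_N-t_*|\le(1+K)/\delta$, while $t_*\to\infty$. Hence $\mathbb E\tau_N=t_*+O(1)$ and $\tau_N/\mathbb E\tau_N\to1$ in $L^1$, which proves (A). Theorem 2 gives (B), since $q<1$.

Theorem 1 also improves the bound on the fluctuations from $o(\log N)$ to $O(1)$. It applies equally to boxes in $\mathbb Z^D$ when $\gamma>2D-1$.

### Sources of the ideas

The interpolation formula (5) below is standard. It is used for concentration of Markov chains by Joulin [10] and Salez [11], and for the contact process by Sturm and Swart [12]. Inequality (3) is the self-bounding property of Boucheron, Lugosi and Massart [13]; Vondrák [14] treats it for submodular functions. The observation here is that additivity supplies (3), and that (3) and (5) together locate the extinction time.

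The proof of Theorem 2 uses the classical regeneration mechanism behind Rényi's theorem on geometric sums (see [15]), together with Wald's identities. No result from these works is assumed.

## 2. Proof of Theorem 1

Let $L$ be the generator of the finite Markov chain and let $P_t=e^{tL}$. For a function $g$ on subsets of $V$,
$$Lg(A)=\sum_{A\to B}c\,\big(g(B)-g(A)\big),\qquad \Gamma g(A):=\sum_{A\to B}c\,\big(g(B)-g(A)\big)^2 .$$
Both sums run over the leak (rate $c=\gamma$) and the spike (rate $c=1$) of each $i\in A$. Expanding the square gives $\Gamma g=L(g^2)-2gLg$. Define
$$f(A)=|A|,\qquad u_t(A)=P_tf(A)=\mathbb E|\xi_t^A|,\qquad m(t)=u_t(V).$$

**Step 1: the mean decays.** A leak removes one neuron, and a spike increases the count by at most $d-1$. Thus $Lf\le-\delta f$, and so $\frac{d}{dt}u_t=Lu_t=P_tLf\le-\delta u_t$. Consequently
$$Lu_t\le0,\qquad u_t(\{i\})\le e^{-\delta t},\qquad m(t+s)\le e^{-\delta s}m(t). \tag{2}$$
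Since $m$ is continuous and $m(0)=n$, there is a unique $t_*$ with $m(t_*)=1$. A neuron that has received no mark is still active, so $ne^{-bt}\le m(t)\le ne^{-\delta t}$. This gives the stated bounds on $t_*$.

**Step 2: the variance is at most $K$ times the mean.** Fix $r\ge0$ and $A\subseteq V$. For $i\in A$, put $D_i=u_r(A)-u_r(A\setminus\{i\})$. By (1), $D_i$ is the expected size of the set
$$\xi_r^{\{i\}}\setminus\bigcup_{j\in A\setminus\{i\}}\xi_r^{\{j\}} .$$
As $i$ ranges over $A$, these sets are disjoint subsets of $\xi_r^A$. Hence
$$0\le D_i\le e^{-\delta r},\qquad \sum_{i\in A}D_i\le u_r(A). \tag{3}$$

A jump $A\to B$ caused by $i$ satisfies $A\setminus\{i\}\subseteq B\subseteq A\cup\partial i$. By (1) and (2), the increment $\Delta=u_r(B)-u_r(A)$ therefore lies in $[-D_i,\ de^{-\delta r}]$. It follows that
$$|\Delta|\le de^{-\delta r}\qquad\text{and}\qquad|\Delta|\le\Delta+2D_i .$$
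Multiply these two inequalities and sum over the jumps, weighted by their rates. Each $i\in A$ causes jumps at total rate $b$, so (2) and (3) give
$$\Gamma u_r(A)\le de^{-\delta r}\Big(Lu_r(A)+2b\sum_{i\in A}D_i\Big)\le2db\,e^{-\delta r}u_r(A). \tag{4}$$

By the product rule, $\frac{d}{dr}P_{t-r}(u_r^2)=-P_{t-r}\Gamma u_r$. Integrating over $[0,t]$ and evaluating at $V$ gives
$$\operatorname{Var}|\xi_t|=P_t(f^2)(V)-u_t(V)^2=\int_0^t(P_{t-r}\Gamma u_r)(V)\,dr. \tag{5}$$
Now insert (4). Since $P_{t-r}u_r(V)=m(t)$ for every $r$, we obtain
$$\operatorname{Var}|\xi_t|\le Km(t).$$

**Step 3: conclusion.** We have $\tau\le t$ exactly when $|\xi_t|=0$. The inequalities of Markov and Chebyshev therefore give
$$\mathbb P(\tau>t)\le m(t),\qquad \mathbb P(\tau\le t)\le\frac{\operatorname{Var}|\xi_t|}{m(t)^2}\le\frac K{m(t)} .$$
By (2), $m(t_*+s)\le e^{-\delta s}$, and $m(t_*-s)\ge e^{\delta s}$ when $s\le t_*$. Hence
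$$\mathbb P(\tau>t_*+s)\le e^{-\delta s},\qquad \mathbb P(\tau\le t_*-s)\le Ke^{-\delta s}.$$
The second bound is trivial when $s>t_*$. Adding the two proves the theorem. ∎

## 3. Proof of Theorem 2

Put $M=N-1$ and $p=q^M$. When $k$ neurons are active, the next jump comes at rate $bk$. It is a leak with probability $q$, independently of the waiting time. Every spike leaves exactly $M$ neurons active. So does the very first jump, which occurs at a time $H$ of mean $1/(bN)$.

**Step 1: rounds.** Cut the path of $|\xi_t|$ after time $H$ into *rounds*. A round starts with $M$ active neurons and ends at the next spike or at extinction. It is *fatal* if it consists of $M$ leaks, which has probability $p$.

By the strong Markov property, we may regard the rounds as an i.i.d. sequence, stopped at the index $R$ of the first fatal one. If $T_j$ is the length of round $j$, then
$$\sigma_N=H+S,\qquad S=\sum_{j\le R}T_j,\qquad \sum_{j\ge1}\mathbb P(R\ge j)=\frac1p .$$
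A round lasts at least until one of its $M$ initial neurons has received a mark, and at most until all of them have. So its length lies between the minimum and the maximum of $M$ independent exponential variables of rate $b$. Therefore
$$a:=\mathbb ET_1\ge\frac1{bM},\qquad \mathbb ET_1^2\le\frac{2M}{b^2}. \tag{6}$$
The event $\{R\ge j\}$ depends only on the rounds before round $j$. Hence $\mathbb ES=a/p$, and $\mathbb E\sigma_N<\infty$.

**Step 2: an exactly exponential variable.** Let $Z_j$ be $bM$ times the first waiting time of round $j$. The $Z_j$ are i.i.d. $\mathrm{Exp}(1)$. They are independent of $R$, which depends only on the types of the jumps. Thus $Z_1+\dots+Z_R$ is the first point of a rate-one Poisson process thinned to rate $p$, and
$$\mathcal E:=p\sum_{j\le R}Z_j$$
has law $\mathrm{Exp}(1)$.

**Step 3: comparison.** The variables $X_j=T_j/a-Z_j$ are centred. Each is a difference of nonnegative variables, so (6) gives $\mathbb EX_j^2\le2M^3+2\le4M^3$. Since $X_j$ is independent of the earlier rounds, the variables $X_j\mathbf 1_{\{R\ge j\}}$ are orthogonal in $L^2$. Hence
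$$\mathbb E\Big(\frac S{\mathbb ES}-\mathcal E\Big)^2=p^2\,\mathbb E\Big(\sum_{j\ge1}X_j\mathbf 1_{\{R\ge j\}}\Big)^2=p\,\mathbb EX_1^2\le4M^3p .$$
Finally, $\sigma_N/\mathbb E\sigma_N$ is a convex combination of $H/\mathbb EH$ and $S/\mathbb ES$. By (6), the weight of the first term is $\mathbb EH/\mathbb E\sigma_N\le p$. Therefore
$$\mathbb E\left|\frac{\sigma_N}{\mathbb E\sigma_N}-\mathcal E\right|\le2p+2M^{3/2}\sqrt p\le2N^{3/2}\sqrt p .\qquad ∎$$

This completes the proofs of (A) and (B).

## 4. Complements

Nothing in this section is needed for (A) or (B).

**The exact mean on the complete graph.** A round passes through $k$ active neurons with probability $q^{M-k}$, so $a=\sum_{k=1}^M q^{M-k}/(bk)$. Hence
$$\mathbb E\sigma_N=\frac1{1+\gamma}\left(\frac1N+\sum_{k=1}^{N-1}\frac{(1+1/\gamma)^k}{k}\right).$$

**The logarithmic constant on the path.** Propositions 3.1 and 3.2 of [1] state that, for $\gamma>1$, both $\tau_N/\log(2N+1)$ (in probability) and its mean converge to a constant in $(0,\infty)$. Our proof bypasses these propositions, but they are easy to recover.

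Let $\eta_t$ be the process on $\mathbb Z$ started from $\mathbb Z$. It is well defined and additive because, on any bounded time interval, the unmarked sites cut $\mathbb Z$ into finite pieces. Put $\rho(t)=\mathbb P(0\in\eta_t)\ge e^{-bt}$.

Let $W$ be the set of sites $j$ such that the process started from $\{j\}$ at time $s$ contains $0$ at time $s+t$. Then $W$ is independent of $\eta_s$ and is nonempty with probability $\rho(t)$. Also, $0\in\eta_{s+t}$ exactly when $W$ meets $\eta_s$. Hence $\rho(s+t)\ge\rho(s)\rho(t)$. By Fekete's subadditive lemma, $-t^{-1}\log\rho(t)$ converges to some $\kappa\in[0,b]$.

Inside $\{-N,\dots,N\}$, the process $\eta$ evolves like $\xi$, except that a spike mark at $\pm(N+1)$ may activate the adjacent endpoint. With $n=2N+1$, (1) and (2) therefore give
$$m(t)\le n\rho(t)\le m(t)+2\int_0^te^{-\delta r}\,dr\le m(t)+\frac2\delta .$$
Taking $t=t_*$ yields $\log n=(\kappa+o(1))\,t_*$. Since $t_*\le\delta^{-1}\log n$, we have $\kappa\ge\delta>0$. Theorem 1 now gives $\tau_N/\log(2N+1)\to1/\kappa$ in $L^1$.
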